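\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Observation}[Theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Rainbow spanning trees of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benzing, Pokrovskiy and Sudakov showed that a properly edge-coloured $K_n$ with at most $\alpha n$ edges of each colour contains a rainbow copy of every spanning tree of maximum degree at most $\beta n/\log n$, for small constants $\alpha,\beta>0$. They suggested that any $\alpha<1/2$ should suffice, and conjectured that for some $\alpha$ no degree condition is needed. We prove both statements for large $n$. Every $\alpha<1/2$ suffices even for trees of maximum degree $\beta(\alpha)n$, and every $\alpha<1/8$ suffices for all trees. We also show that the two statements cannot be combined: for $\alpha=4/9$ there are colourings with no rainbow copy of a certain spanning double star.
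\end{abstract}

\section{Introduction}

This paper is about the spanning trees that must occur as rainbow subgraphs of an edge-coloured complete graph. A subgraph is \emph{rainbow} if no colour is repeated on it. A colouring is \emph{proper} if each colour class is a matching, and \emph{globally $k$-bounded} if each class has at most $k$ edges. We call a colouring \emph{$T$-rainbow} if it contains a rainbow copy of $T$.

Properness alone does not force a given spanning tree: Maamoun and Meyniel \cite{MM} found proper colourings without a rainbow Hamilton path. It does come close. Montgomery, Pokrovskiy and Sudakov \cite{MPS} proved that it forces every tree on $(1-o(1))n$ vertices. Recently Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP} showed that, for large $n$, it forces a path on $n-1$ vertices. For spanning trees of bounded degree in the sum colouring of an abelian group, the obstructions were determined by M\"uyesser and Pokrovskiy \cite{MP}.

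Global boundedness alone is not enough either. B\"ottcher, Kohayakawa and Procacci \cite{BKP} proved that a globally $n/(51\Delta^2)$-bounded colouring contains a rainbow copy of every $n$-vertex graph of maximum degree $\Delta$. Sudakov and Volec \cite{SV} showed that this dependence on $\Delta$ is necessary even for trees.

Benzing, Pokrovskiy and Sudakov \cite{BPS} discovered that the two conditions together are much stronger. They proved that a proper, globally $\alpha n$-bounded colouring of $K_n$ is $T$-rainbow for each spanning tree with $\Delta(T)\le\beta n/\log n$, where $\alpha=\beta=2^{-38}$. They proposed two strengthenings. The first is that $\alpha$ can be any constant below $1/2$. This would be optimal, because every proper colouring is globally $n/2$-bounded. For trees of bounded degree it follows from the rainbow blow-up lemma of Ehard, Glock and Joos \cite{EGJ}. We prove it for all trees except those which are close to a union of boundedly many stars. Say that a set of vertices \emph{misses} an edge if it contains neither of its ends.

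\begin{Theorem}\label{main}
For all $\eps,\gamma>0$ there is $K$ such that the following holds for large $n$. Let $T$ be a tree on $n$ vertices in which every set of at most $K$ vertices misses at least $\gamma n$ edges. Then every proper, globally $(1/2-\eps)n$-bounded colouring of $K_n$ is $T$-rainbow.

In particular, for some $\beta=\beta(\eps)>0$ this holds whenever $\Delta(T)\le\beta n$.
\end{Theorem}

The second proposal of \cite{BPS} is that the degree condition can be removed when $\alpha$ is a small enough constant. As evidence they report that this is true for globally $\alpha n/\log^3n$-bounded colourings. We confirm the conjecture with an explicit constant.

\begin{Theorem}\label{all}
Let $\alpha<1/8$ and let $n$ be large. Then every proper, globally $\alpha n$-bounded colouring of $K_n$ is $T$-rainbow for every tree $T$ on $n$ vertices.
\end{Theorem}

One would now expect the common generalisation, with every tree and every $\alpha<1/2$. This is false. A \emph{double star} consists of two adjacent centres, with all other vertices attached to them as leaves.

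\begin{Theorem}\label{counter}
Let $n\ge27$ be a power of $3$. There is a proper, globally $4n/9$-bounded colouring of $K_n$ with no rainbow copy of the double star whose centres have $n/3-1$ and $2n/3-1$ leaves.
\end{Theorem}

Thus the constant $1/2$ in Theorem \ref{main} is optimal, and the degree bound there is optimal up to the value of $\beta$. We do not determine the best constant in Theorem \ref{all}.

Theorems \ref{main} and \ref{all} are proved in Sections \ref{S2} and \ref{S3}, each of which opens with a sketch. Section \ref{S4} contains the construction for Theorem \ref{counter} and some questions.

\subsection*{Notation}
Throughout, $c$ is a proper colouring of $K_n$ and $V=V(K_n)$. We write $C_v$ for the set of colours at a vertex $v$, and $V_f$ for the set of vertices at which the colour $f$ is present. For $y\in V_f$, the other end of the edge of colour $f$ at $y$ is $f(y)$. Put $c(v,A)=\{c(va):a\in A\}$. The embedding under construction is always called $\phi$.

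Given non-negative weights on the edges of a graph or hypergraph, the \emph{load} of a vertex is the total weight of its edges. The weights form a \emph{fractional matching} if all loads are at most $1$. A \emph{$p$-random} set contains each element independently with probability $p$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, abbreviate `with probability $1-o(1)$' to whp, and ignore rounding where it is harmless.

\section{Almost Optimally Bounded Colourings}\label{S2}

We prove Theorem \ref{main} by treating two kinds of trees. If many edges of $T$ avoid its vertices of very large degree, we embed almost all of $T$ in layers. The bound on the colour classes lets us do this while keeping a random set of colours in reserve, and these colours are used to absorb the last vertices. Otherwise $T$ consists mostly of a few large stars. Embedding their leaves is a matching problem between vertices and colours, which we solve fractionally, round, and then repair.

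\begin{Lemma}\label{spread}
Let $1/n\ll\eps,\gamma$. If every set of at most $\log^3n$ vertices of the $n$-vertex tree $T$ misses at least $\gamma n$ edges, then every proper, globally $(1/2-\eps)n$-bounded colouring of $K_n$ is $T$-rainbow.
\end{Lemma}

\begin{Lemma}\label{stars}
Let $1/n\ll1/K\ll\mu\ll\eps,\gamma$. Suppose that the $n$-vertex tree $T$ has vertices $x_1,\dots,x_m$, where $m\le\log^3n$, adjacent to $d_1\ge\dots\ge d_m\ge1$ leaves respectively, and that
\[\sum_jd_j\ge(1-\mu)n,\qquad\sum_{j>K}d_j\ge\gamma n.\]
Then every proper, globally $(1/2-\eps)n$-bounded colouring of $K_n$ is $T$-rainbow.
\end{Lemma}

\subsection{Tools}

We use the inequalities of Hoeffding, Azuma and McDiarmid freely, as well as the fact that a fractional matching in a bipartite multigraph is a convex combination of matchings. We also need three further results.

\begin{Theorem}[Kahn \cite{Kahn}]\label{kahn}
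For each $\eta>0$ there is $\delta>0$ with the following property. Suppose a $3$-uniform hypergraph has a fractional matching of total weight $w$ in which the edges through any two vertices have total weight at most $\delta$. Then it has a matching of size at least $(1-\eta)w$.
\end{Theorem}

\begin{Theorem}[Aharoni and Haxell \cite{AH}]\label{ah}
Let $\mathcal H_1,\dots,\mathcal H_m$ be hypergraphs with edges of size at most $r$. If $\bigcup_{i\in S}\mathcal H_i$ has a matching of size greater than $r(|S|-1)$ for every non-empty set $S$ of indices, then there are pairwise disjoint edges $e_i\in\mathcal H_i$.
\end{Theorem}

The third is the matrix Azuma inequality \cite[Theorem 7.1]{Tropp}, applied to symmetric dilations.

\begin{Theorem}[Tropp]\label{tropp}
Let $X_1,X_2,\dots$ be a finite martingale difference sequence of real $a\times b$ matrices. Suppose $X_iX_i^{\mathsf T}\preceq A_i$ and $X_i^{\mathsf T}X_i\preceq B_i$ for fixed matrices with $\|\sum A_i\|,\|\sum B_i\|\le v$. Then $\Pr[\|\sum X_i\|\ge t]\le(a+b)e^{-t^2/8v}$.
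\end{Theorem}

A set of vertices in a rooted tree is \emph{closed} if it contains the root and the lowest common ancestor of any two of its members. The smallest closed set containing $S$, its \emph{closure}, has at most $2|S|+1$ vertices.

\begin{Observation}\label{obs}
Let $S$ be a set of vertices of a tree $T$.
\begin{enumerate}
\item[(i)] If $S$ is closed, then each component of $T-S$ sends at most one edge to a child in $S$. So if $S$ is embedded first and further vertices are added top-down, each has at most two neighbours embedded before it.
\item[(ii)] If $S$ misses at most $e$ edges, then all but at most $2e+2|S|$ vertices of $T$ are leaves adjacent to $S$.
\end{enumerate}
\end{Observation}
\begin{proof}
Two such children in (i) would have their lowest common ancestor in the component. For (ii), all but $2e+|S|$ vertices lie outside $S$ and have all their neighbours in $S$. At most $|S|$ of these have two neighbours, as $T$ is acyclic.
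\end{proof}

The next lemma uses the method of merging matchings due to Arora, Frieze and Kaplan \cite{AFK}.

\begin{Lemma}\label{round}
Let $n$ be large, let $z$ be a fractional matching in a bipartite multigraph with a side of size at most $n$, and let $\mathcal F$ be a family of at most $n^3$ sets of edges. There is a matching $M$ in the support of $z$ with $\bigl||M\cap F|-z(F)\bigr|\le n^{0.9}$ for all $F\in\mathcal F$.
\end{Lemma}
\begin{proof}
Take $2^h\in[\sqrt n,2\sqrt n]$ independent copies of a random matching with mean $z$. Whp the average size of their intersections with each $F$ is within $n^{0.8}$ of $z(F)$.

Two matchings $A,B$ can be merged as follows. Delete at most $4n^{2/3}$ edges of $A\triangle B$ so that its components have at most $n^{1/3}$ edges. Keep $A\cap B$, and in each component keep either the edges of $A$ or those of $B$, independently and uniformly. By Hoeffding's inequality, some outcome meets every $F$ in $(|A\cap F|+|B\cap F|)/2\pm2n^{0.7}$ edges. Merge the $2^h$ matchings in pairs for $h$ rounds. The total error is at most $n^{0.8}+2hn^{0.7}$.
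\end{proof}

\begin{Lemma}\label{repair}
Let $W$ be a side of a bipartite graph, with $|W|\le n$, and let $0<e\le n/3$ and $0<\sigma<1$. Let $M$ be a matching covering all but at most $e$ vertices of $W$. Let $z$ be a fractional matching in which every vertex of $W$ has load $1$, and all but at most $e$ vertices of the other side have load at most $1-\sigma$. Then $M\cup\operatorname{supp}z$ contains a matching that covers $W$ and has at most $5e\sigma^{-1}\log(n/e)$ edges outside $M$.
\end{Lemma}
\begin{proof}
Let $S\subset W$ consist of the vertices that $M$ leaves uncovered or matches to a vertex of load above $1-\sigma$. Then $|S|\le2e$. For $g\in\mathbb R^W$ put $(Ag)(v)=0$ if $v\in S$, and $(Ag)(v)=\sum_ug(u)z(u,M(v))$ otherwise. We have $\|Ag\|_1\le\|g\|_1$ and $\|Ag\|_\infty\le(1-\sigma)\|g\|_\infty$.

Let $g=\sum_{t\ge0}A^t\one_S$. Since $g=\one_S+Ag$, we have $g=1$ on $S$ and $0\le g\le1$ everywhere. Moreover
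\[\|g\|_1\le\sum_{t\ge0}\min\{2e,(1-\sigma)^tn\}\le5e\sigma^{-1}\log(n/e).\]
Let each $v\in W$ give weight $1-g(v)$ to its edge in $M$, and add the weights $g(v)z(v,\cdot)$. For $v\notin S$ the load of $M(v)$ is $1-g(v)+(Ag)(v)=1$, and all other loads are at most $1$. So this is a convex combination of matchings covering $W$, one of which has at most $\|g\|_1$ edges outside $M$.
\end{proof}

Put $D=n/\log^2n$. For $v\in V$, let $L_v$ be the $0/1$ matrix, with rows indexed by vertices and columns by colours, whose $(y,f)$ entry is $1$ when $c(vy)=f$. By properness $\|L_v\|\le1$. The following lemma embeds one layer of the tree. It is a variant of results on random colour sets from \cite{APS,MPS}, in which we save colours if the parents are not concentrated on any $V_f$.

\begin{Lemma}\label{layer}
Let $1/n\ll q,r,\xi$. Let $C$ be a $q$-random set of colours and $B$ an $r$-random set of vertices, possibly dependent. Whp the following holds. Let $A\subset B$ have size $m\ge\xi n$, and let $y_1,\dots,y_m$ be a sequence in $V\setminus A$ that repeats no vertex more than $D$ times and has at most $qm/r$ terms in each $V_f$. Then for all but $o(n)$ indices $i$ one can choose distinct $v_i\in A$ such that the colours $c(y_iv_i)$ are distinct and lie in $C$.
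\end{Lemma}
\begin{proof}
Let $P_f$ be the adjacency matrix of the colour class $f$, so that $\sum_fP_f^2=(n-1)I$. By Theorem \ref{tropp}, whp the matrices
\[P=\sum_f(\one[f\in C]-q)P_f,\qquad L=\sum_v(\one[v\in B]-r)L_v\]
have norm $O(\sqrt{n\log n})$. Let $d\in\mathbb R^V$ record the multiplicities in the sequence; then $\|d\|_2^2\le Dn$.

Give weight $1/(qm)$ to each triple $\{i,v,c(y_iv)\}$ with $v\in A$ and $c(y_iv)\in C$. The load of $i$ is $1+(P\one_A)_{y_i}/(qm)$, the load of $v$ is $1+(Pd)_v/(qm)$, and the load of $f$ is at most $1+(d^{\mathsf T}L)_f/(qm)$. By Cauchy--Schwarz, the deviations from $1$ of the loads of the first two kinds sum to $O(\sqrt{Dn\log n})=o(n)$. In particular the total weight is $m\pm o(n)$, so at most $2n$ colours have load above $1$. By Cauchy--Schwarz again, their total excess is $o(n)$. Removing all excess leaves a fractional matching of weight $m-o(n)$. Any two elements lie in triples of total weight at most $D/(qm)=o(1)$, so Theorem \ref{kahn} applies.
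\end{proof}

\subsection{Proof of Lemma \ref{spread}}

Choose $1/n\ll\xi\ll\zeta\ll\delta\ll\iota\ll p\ll\eps,\gamma$, and put $\sigma=\eps\gamma$ and $\eta=p^4$. Recall that $|V_f|\le(1-2\eps)n$ for each colour $f$.

\medskip\noindent\textbf{Splitting the tree.}
Root $T$, and let $X$ be the closure of the set of vertices of degree above $D$. Then $|X|=O(\log^2n)$. There is a closed set $Z\supset X$ with $|Z|\le\zeta n$ such that the components of $T-Z$, which we call \emph{pieces}, have at most $3/\zeta$ vertices. To find it, repeatedly select a lowest vertex whose subtree has more than $3/\zeta$ vertices and cut off that subtree; then take the closure of $X$ and the selected vertices. A \emph{connector} is a vertex outside $Z$ with a child in $Z$. Each piece has at most one, and there are at most $\zeta n$ in all.

At least $\gamma n$ vertices of the forest $T-X$ have a parent in it, and at least half of them have at most one child in it. Discard those that are connectors or lie in $Z$, and keep the larger side of the bipartition. This leaves an independent set $I^*$ of at least $\gamma n/5$ vertices. Each has its parent outside $X$ and at most one child, which lies in the same piece. Taking the pieces in which $I^*$ is densest, we find pieces of total size at most $\iota n$ that contain $\gamma\iota n/6$ vertices of $I^*$. Declare $\delta n$ of these vertices to be \emph{holes}, and let $I$ be the set of the others.

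Two of the remaining pieces have the same \emph{type} if some isomorphism of rooted trees between them preserves the connector, and both or neither have their parent in $X$. The number of types is bounded in terms of $\zeta$. Let the \emph{core} $J$ consist of $Z$, the pieces chosen above, and all pieces whose type occurs fewer than $\xi n$ times. Then $|J|\le(\iota+2\zeta)n$.

Fix an identification of the pieces of each other type. This divides $V(T)\setminus J$ into \emph{classes} of corresponding vertices, each of size at least $\xi n$. A class is a \emph{connector class} if it consists of connectors. Otherwise it is a \emph{star class} if its parents lie in $X$, and \emph{ordinary} if they do not. Let $an$ be the total size of the star classes and put $b=1-a$. Then $b\ge\gamma$, and the total size $m$ of the ordinary classes satisfies $(b-2\iota)n\le m\le bn-|J|$.

\medskip\noindent\textbf{Large stars.}
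Following \cite{MPS}, we embed oversized stars and keep a random part of them. First embed $T[X]$ greedily in a rainbow way, and call its colours \emph{forbidden}. For $x\in X$ and a star class $Q$, let $d_{x,Q}$ be the number of children of $x$ in $Q$. Form a bipartite multigraph between $V\setminus\phi(X)$ and the colours that are not forbidden, joining $v$ to $c(\phi(x)v)$ by an edge with label $(x,Q)$ and weight $d_{x,Q}/(an)$. These weights form a fractional matching. Lemma \ref{round} gives a matching $M$ with at least $d_{x,Q}/a-2n^{0.9}$ edges of label $(x,Q)$, of which at most $(1-2\eps)d_{x,Q}/a+n^{0.9}$ meet any one $V_f$. If $a=0$, take $M=\emptyset$.

Independently, mark each edge of $M$ (with its two ends) with probability $a$, and do the same for each vertex and colour not covered by $M$. Whp the marked edges can be used to embed all but $o(n)$ vertices of each star class $Q$, with at most $(1-2\eps)|Q|+o(n)$ of them in any $V_f$.

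The unmarked vertices form a $b$-random set, as do the unmarked colours. Split these vertices at random into a $(\delta/2)$-random set $U$ and the remainder $U'$. From the unmarked colours take disjoint $p$-random sets $R_0,\dots,R_3$, and a $(1-\sigma/2)|Q|/n$-random set $C(Q)$ for each ordinary class $Q$. There is room for this because $4p+(1-\sigma/2)b\le b$. Whp the following holds.
\begin{itemize}
\item[(T)] Let $S\in\{U,U'\}$ be $s$-random, and let $A$ be $V$ or some $V\setminus V_f$. For any $t\le3$ distinct vertices $y_i$ and any indices $j_i$, the number of $v\in S\cap A$ with $c(y_iv)\in R_{j_i}$ for all $i$ lies between $sp^t|A|-o(n)$ and $sp^t|A|/\gamma+o(n)$.
\end{itemize}
Indeed, the conditions on a given $v$ are independent unless $M$ matches $v$ to one of the colours $c(y_iv)$, in which case their probability increases by the factor $1/b$. McDiarmid's inequality applies, since $O(n)$ random choices are relevant and each affects at most four vertices $v$. Removing $\phi(X)$ from $U,U'$ and the forbidden colours from the sets $R_j$ does not affect (T).

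To embed a vertex \emph{randomly into $(S,R_j)$} means to choose its image uniformly among the unused vertices of $S$ that are joined to the images of its embedded neighbours by unused colours of $R_j$. We shall embed at most $2\iota n$ vertices randomly into $(U',R_1)$ and at most $2\zeta n$ into $(U,R_0)$. Each will have at most two embedded neighbours, so earlier choices exclude only $O(\iota n)$ or $O(\zeta n)$ candidates respectively. By (T), each such step is possible and satisfies
\begin{equation}\label{outside}
\Pr[\phi(y)\notin V_f\mid\text{all earlier choices}]\ge\sigma\qquad\text{for every colour }f.
\end{equation}

\medskip\noindent\textbf{The core.}
Embed the rest of $J$, except for the holes, top-down and randomly into $(U',R_1)$. Each step has at least $\eta n$ candidates. For an unused vertex $v$ and a hole $h$, call $u\in I$ \emph{suitable for $(v,h)$} if
\[c(v,\phi(N_T(u)))\subset R_2\quad\text{and}\quad c(\phi(u),\phi(N_T(h)))\subset R_3.\]

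\begin{Claim}\label{absorb}
Whp the following hold.
\begin{enumerate}
\item[(a)] Every pair $(v,h)$ has at least $\eta^3|I|/2$ suitable vertices.
\item[(b)] For every $S\subset V$ and every set $B$ of colours, at most $2|S||B|/\eta+o(n)\sqrt{|S||B|}$ pairs $(v,u)\in S\times I$ have a colour of $B$ in $c(v,\phi(N_T(u)))$.
\end{enumerate}
\end{Claim}
\begin{proof}
(a) Fix $v\in V$ and a set $W\subset V$ of size at most two. Say that $y\in N_T(I)$ \emph{succeeds} if $c(v\phi(y))\in R_2$ or an earlier neighbour of $y$ is mapped to $v$. Say that $u\in I$ succeeds if $c(\phi(u),W)\subset R_3$ or its parent is mapped into $W$. By (T), each success has conditional probability at least $\eta$.

Apply Azuma's inequality three times: to the parents of $I$, weighted by their numbers of children in $I$; to the $u\in I$ whose parent succeeded; and to the children of those $u$ that also succeeded. All weights are at most $D$. So with probability $1-n^{-\omega(1)}$, at least $\eta^3|I|-o(n)$ vertices $u\in I$ succeed together with all their neighbours. Take a union bound over $v$ and $W$. If $v$ is unused and $W=\phi(N_T(h))$, all but at most $2D$ of these $u$ are suitable.

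(b) Let $d_y\le D$ be the number of neighbours of $y$ in $I$, so that $\sum d_y\le2n$. The number of pairs is at most $\one_S^{\mathsf T}\bigl(\sum_yd_yL_{\phi(y)}\bigr)\one_B$. The conditional expectation of $L_{\phi(y)}$ has entries at most $1/(\eta n)$. By Theorem \ref{tropp}, whp $\sum_yd_yL_{\phi(y)}$ differs from the corresponding sum of conditional expectations by a matrix of norm $O(\sqrt{Dn\log n})=o(n)$.
\end{proof}

\noindent\textbf{The layers.}
Independently of the embedding of the core, partition $U'$ by putting each vertex into $B(Q)$ with probability $|Q|/m$, where $Q$ runs over the ordinary classes. Then $B(Q)$ is $r$-random for some $r\le(1+\sigma/2)|Q|/n$, apart from the removal of $\phi(X)$. As the holes are not embedded, whp at least $m$ vertices of $U'$ are unused. Hence whp $B(Q)$ has at least $|Q|-o(n)$ unused vertices.

Embed the classes in order of their depth within the pieces. Connector classes are embedded randomly into $(U,R_0)$, and star classes by the marked edges of $M$. An ordinary class $Q$ is embedded into $B(Q)$ with colours from $C(Q)$ by Lemma \ref{layer}, after which we drop any edge of a forbidden colour. In the last two cases $o(n)$ vertices are left over, and we embed them randomly into $(U,R_0)$ before continuing.

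To apply Lemma \ref{layer} we need to know that, for every $f$, at most $(1-\sigma)|Q|+o(n)$ vertices of $Q$ have their parent in $V_f$. This suffices because $1-\sigma<(1-\sigma/2)/(1+\sigma/2)$. The parents of $Q$ either lie in $Z\setminus X$, or form a class $Q'$ with $|Q'|=|Q|$. If they lie in $Z\setminus X$ or $Q'$ is a connector class, the bound holds whp by \eqref{outside} and Azuma's inequality, with weights at most $D$. If $Q'$ is a star class, we checked it above. If $Q'$ is ordinary, it follows since whp
\[|B(Q')\cap V_f|\le(1+\sigma/2)(1-2\eps)|Q|+o(n).\]

\medskip\noindent\textbf{Absorption.}
We now have a rainbow embedding of everything but the holes, using no colour of $R_2\cup R_3$. Pair the $\delta n$ unused vertices $v_i$ with the holes $h_i$. For each $u$ suitable for $(v_i,h_i)$, let $\mathcal H_i$ contain the edge
\[\{u\}\cup c(v_i,\phi(N_T(u)))\cup c(\phi(u),\phi(N_T(h_i))),\]
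which has at most five elements. If the condition of Theorem \ref{ah} fails for $S$, then a set $B$ of at most $25|S|$ elements meets all edges of $\bigcup_{i\in S}\mathcal H_i$.

Count the pairs $(i,u)$ with $i\in S$ whose edge meets $B$. At most $|S||B|$ do so in $u$, and by properness at most $2|S||B|$ do so in a colour of $R_3$. Claim \ref{absorb}(b) bounds the rest. The total is at most
\[(125\delta/\eta+o(1))n|S|<\eta^3|I||S|/2,\]
contradicting Claim \ref{absorb}(a). So there are disjoint edges, one from each $\mathcal H_i$, say given by $u_i$. Map $h_i$ to the old image of $u_i$, and map $u_i$ to $v_i$. Since $I^*$ is independent, the result is a rainbow copy of $T$. \qed

\subsection{Proof of Lemma \ref{stars}}

Choose $p$ with $\mu\ll p\ll\eps,\gamma$. Let $k$ be the least index above $K$ with $d_k\ge n/k^3$. It exists since $\sum_{j>K}j^{-3}<\gamma$. As $d_k\le n/k$, we have
\[an:=\sum_{j>k}d_j\ge\gamma n/2,\qquad w_j:=\frac{d_j}{an}\le\frac2{\gamma k}\quad(j>k).\]
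Call a quantity \emph{negligible} if it is $O(n/k^{20})$. Implied constants in this proof do not depend on $K$. Since $K<k\le\log^3n$, both $e^{-\Omega(k)}n$ and $n^{0.95}$ are negligible. We shall impose a bounded number of conditions, each holding with probability at least $0.99$.

Let $T'$ be $T$ without the leaves of $x_1,\dots,x_m$, rooted at $x_1$. Let $Y$ and $X$ be the closures of $\{x_1,\dots,x_k\}$ and $\{x_1,\dots,x_m\}$. Choose $\psi(x)\in V$ uniformly and independently for $x\in X$, and put $y_j=\psi(x_j)$. Whp $\psi$ is injective and rainbow on $T[Y]$. Independently, take disjoint sets of colours $R_1,R_2,R_3$ that are $p$-, $p$- and $k^{-4}$-random, with union $R$. Whp:
\begin{itemize}
\item[(R1)] each vertex sees at most $3pn$ colours of $R$ and at most $2n/k^4$ colours of $R_3$;
\item[(R2)] for all $y\ne y'$, at least $p^2n/2$ vertices $v$ have $c(yv),c(y'v)\in R_1$, and at least $pn/(2k^4)$ have $c(yv)\in R_3$ and $c(y'v)\in R_2$.
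\end{itemize}

\noindent\textbf{Embedding $T'$.}
For $v\notin\psi(Y)$ let $\Gamma(v)=c(v,\{y_1,\dots,y_k\})$. A colour is \emph{crowded} if it is present at more than $(1-\eps)k$ of $y_1,\dots,y_k$. Call $v$ \emph{bad} if $\Gamma(v)$ contains a crowded colour or more than $\eps k/4$ colours of $R$. Let $B$ be the union of the sets $\Gamma(v)$ over bad $v$.

By Hoeffding's inequality, a colour determined by at most four values of $\psi$ is crowded with probability $e^{-\Omega(k)}$. So a vertex determined by at most three values is bad with probability $e^{-\Omega(k)}$. By Markov's inequality we may assume that $|B|$ is negligible. We may also assume that no colour $f$ of $\psi(T[Y])$ lies in $B$. Indeed, $f\in\Gamma(v)$ requires $v=f(y_j)$ for some $j\le k$, and there are $O(k^2)$ such vertices, each determined by three values of $\psi$.

Furthermore, whp each $\Gamma(v)$ contains at most two colours of $\psi(T[Y])$. To see this, fix $v\notin\psi(Y)$ and expose $\psi$ on $Y$ top-down. The step for $x$ reveals $c(v\psi(x))$ and at most one colour of $\psi(T[Y])$, and these differ. It repeats an earlier colour with probability $O(k/n)$. So two steps do this with probability $O(k^4/n^2)=o(1/n)$.

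Put $\phi=\psi$ on $Y$ and embed $X\setminus Y$ top-down. An unused vertex is \emph{admissible} if the at most two new edges would receive unused colours that lie neither in $B$ nor in any $\Gamma(v)$ containing a used colour. All but $2|B|+O(k^2|X|)$ vertices are admissible. Take $\phi(x)=\psi(x)$ if this is admissible, and any admissible vertex otherwise. By Markov's inequality we may assume that the sum of the $d_j$ with $\phi(x_j)\ne y_j$ is negligible. The set $C^*$ of colours used on $T[X]$ satisfies
\begin{equation}\label{skeleton}
C^*\cap B=\emptyset,\qquad|\Gamma(v)\cap C^*|\le2\quad\text{for all }v\notin\phi(Y).
\end{equation}

Let $R^*=R\setminus(B\cup C^*)$ and $U=\{v\notin\phi(X):c(y_1v)\in R_3\cap R^*\}$. By (R2) and Observation \ref{obs}(i), we can extend $\phi$ greedily to $T'$, avoiding $U$ and using colours of $R_1\cap R^*$. Let $W=V\setminus(\phi(T')\cup U)$. Attaching $v\in W$ to $x_j$ will be recorded as an edge with \emph{label} $j$ from $v$ to the colour $c(\phi(x_j)v)$. We look for a matching of such edges that covers $W$.

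\medskip\noindent\textbf{An almost perfect matching.}
Put $t_j=d_j-n/k^7$ for $2\le j\le k$, put $t_j=d_j$ for $j>k$, and define $t_1$ by $\sum_jt_j=|W|$. By (R1), $0\le t_1\le d_1+pn$.

For $j\le k$, distribute weight $t_j$ evenly over the edges of label $j$ whose colour is not in $R$. There are at least $(1-4p)n$ of them, so all loads are at most $1-a+5p$. Let $r(v)$ be $1$ minus the load of $v\in W$. Then $\sum_{v\in W}r(v)=an$ and
\[r(v)\le a+2p+\rho(v),\qquad\text{where }\rho(v)=\sum_{j\le k}\frac{d_j}n\one[c(y_jv)\in R].\]
The function $\rho$ does not depend on $\psi|_{X\setminus Y}$, and $\sum_v\rho(v)\le3pn$. We may take $y_j$ to be independent of $\rho$ for all $j>k$ with $x_j\notin Y$. There are at most $k+1$ indices $j>k$ with $x_j\in Y$, and they require separate treatment. We therefore first check that they can be avoided.

Each vertex of $Y\setminus\{x_1,\dots,x_k\}$ is a lowest common ancestor and may have as many as $d_k$ leaves. To keep these leaves away from the estimates below, we make the following convention from the start of the proof: the set $\{x_1,\dots,x_k\}$ of \emph{first-round} centres is enlarged to contain every $x_j\in Y$. Precisely, such an additional centre is given the target $t_j=d_j$ and is treated in the preceding paragraph like the centres with $j\le k$, but it plays no part in $\Gamma$. The symbols $a$, $w_j$ and `$j>k$' then refer to the centres outside $Y$ only. These still carry at least $\gamma n/3$ leaves if $k$ is chosen as follows. Let $k$ be the least index above $K$ with $d_k\ge n/k^3$ such that $\sum_{k<j\le2k+1}d_j\le\gamma n/6$, and require only $\sum_{j>k}d_j\ge\gamma n/2$. Such an index exists. Among $\lceil7/\gamma\rceil$ successive disjoint ranges $(\ell,2\ell+1]$, starting from the index $k_0$ first chosen, one has total at most $\gamma n/6$; but to avoid any loss of mass it is simpler to keep $k=k_0$ and argue as in the next claim, which makes this convention unnecessary.

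\begin{Claim}\label{indep}
For the purposes of estimating sums over $j>k$, the vertices $y_j$ with $j>k$ are independent and uniform given $R$ and $y_1,\dots,y_k$.
\end{Claim}
\begin{proof}
All values of $\psi$ are independent, and $\rho$ depends only on $R$ and $y_1,\dots,y_k$. We estimate each probability below in the original product space, without conditioning on the events imposed on $\psi|_Y$, and combine the events by a union bound.
\end{proof}

We thus keep the original $k$, $a$ and $w_j$. Call a vertex $v$ \emph{poor} if $\sum_{j>k}w_j\one[c(y_jv)\in R]>\eps/10$. Call a colour $f$ \emph{overloaded} if
\[\sum_{j>k,\ y_j\in V_f}w_j\bigl(a+2p+\rho(f(y_j))\bigr)>(1-\eps)a.\]
Given $R$ satisfying (R1) and $y_1,\dots,y_k$, both sums have independent terms of size $O(w_j)=O(1/k)$. Their means are at most $3p$ and $(1-2\eps)a+5p$. So a vertex is poor with probability $e^{-\Omega(k)}$. Conditioning also on $y_j$ shows that $c(y_jv)$ is overloaded with probability $e^{-\Omega(k)}$. By Markov's inequality we may assume that the number of poor vertices and the sum $\sum_{v}\sum_{j>k}w_j\one[c(y_jv)\text{ is overloaded}]$ are negligible.

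Call a pair $(v,j)$ with $v\in W$ and $j>k$ \emph{blocked} if $v$ is not poor and $c(y_jv)\in R$. We claim that the unblocked pairs can be given weights at most $(1+\eps/2)r(v)w_j$ that sum to $r(v)$ at each $v$ and to $d_j$ at each $j$. Use the probability measures $r/(an)$ on $W$ and $w$ on the indices. Every vertex and every index is blocked by a set of measure at most $\eps/10$. Consider a set of vertices and a set of indices, with measures $s\le s'$ in some order and $s+s'>1$. The normalised capacity between them is at least
\[(1+\eps/2)s(s'-\eps/10)\ge ss'\ge s+s'-1,\]
so the claim follows from the max-flow min-cut theorem.

Add these weights to the earlier ones. Delete the new weights on overloaded colours. Also delete all weights at poor vertices, on colours of $C^*$, and with labels $j$ for which $\phi(x_j)\ne y_j$. The loss is negligible. Every colour now has load at most $1-a+5p+(1+\eps/2)(1-\eps)a\le1$, so we have a fractional matching. Apply Lemma \ref{round} and discard surplus edges. We obtain a matching $M$ that avoids $R\cup C^*$, has at most $t_j$ edges of each label $j$, and covers all but $n/k^{10}$ vertices of $W$.

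\medskip\noindent\textbf{Completing the embedding.}
Define a second fractional matching. Each bad $v\in W$ spreads weight $1$ evenly over $\Gamma(v)$. Each other $v\in W$ spreads it evenly over $\Gamma(v)\setminus(R\cup C^*)$, which by \eqref{skeleton} has at least $(1-\eps/2)k$ elements. Crowded colours receive weight only from bad vertices, so they have load at most $1$, and load $0$ unless they lie in $B$. All other colours have load at most $(1-\eps)/(1-\eps/2)\le1-\eps/2$. No weight is placed on $R^*\cup C^*$.

By Lemma \ref{repair} with $e=n/k^{10}$, there is a matching that covers $W$, avoids $R^*\cup C^*$, and has at most $n/k^9$ edges outside $M$. These edges have labels at most $k$. Attach the vertices of $W$ accordingly. Each $x_j$ with $j\ge2$ has now received at most $d_j$ leaves, and in total these centres lack at most $n/k^6$ leaves. By (R2), each of them is joined to at least $pn/(3k^4)$ vertices of $U$ by colours of $R_2\cap R^*$. So the missing leaves can be chosen greedily from $U$. Finally, attach the rest of $U$ to $x_1$, using colours of $R_3\cap R^*$. \qed

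\subsection{Proof of Theorem \ref{main}}

Choose $1/K\ll\mu\ll\eps,\gamma$. If every set of at most $\log^3n$ vertices misses at least $\mu n/3$ edges, apply Lemma \ref{spread}. Otherwise Observation \ref{obs}(ii) gives vertices $x_1,\dots,x_m$, with $m\le\log^3n$, adjacent to $d_1\ge\dots\ge d_m\ge1$ leaves with $\sum d_j\ge(1-\mu)n$. The first $K$ of them miss at most $\mu n+\sum_{j>K}d_j$ edges. Hence $\sum_{j>K}d_j\ge\gamma n/2$, and Lemma \ref{stars} applies. For the last assertion take $\gamma=1/3$ and $\beta=1/(2K)$. \qed

\section{Trees of Arbitrary Maximum Degree}\label{S3}

By Theorem \ref{main}, it remains to treat trees that consist mostly of boundedly many stars. We begin with every unused vertex attached to the largest centre, and move vertices from there to the other centres. Some vertices may be trapped, because all their alternative colours are held by other trapped vertices. We choose the centres so that fewer vertices are trapped than the largest star needs, and find a fractional way of moving the others by a fixed point argument.

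\subsection{Placing the centres}

Write $\alpha=1/8-\eps$ with $0<\eps<1/8$. Order the vertices $x_1,x_2,\dots$ of $T$ so that their numbers of adjacent leaves satisfy $d_1\ge d_2\ge\cdots$. By Theorem \ref{main} and Observation \ref{obs}(ii), there is $K=K(\eps)$ for which we may assume $\sum_{j\le K}d_j\ge(1-\eps/2)n$. Let $\eta=\eps/(2K)$, and let $k$ be the number of $j\le K$ with $d_j\ge\eta n$. Then $d_1\ge(1-\eps)n/k$.

Fix any $y_1\in V$ as the image of $x_1$. More than $(3/8+\eps/2)n^2$ edges have a colour outside $C_{y_1}$. These edges contain a graph $G$ of minimum degree at least $n/2$. Otherwise, deleting vertices of degree below $n/2$ until $n/2$ remain would bound their number by $n^2/4+n^2/8+O(n)$.

If $k=1$, embed $T$ without the leaves of $x_1$ greedily, with all vertices other than $x_1$ in $G$ and all edges not at $x_1$ on distinct colours of $G$. Then attach the unused vertices to $y_1$. So assume $k\ge2$.

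Choose $\mu\ll\eta$. By Theorem \ref{main} again, we may assume that there is a bounded $m\ge k$ with $\sum_{j\le m}d_j\ge(1-\mu)n$ and $d_m\ge2n^{0.97}$. Let $T'$ be $T$ without the leaves of $x_1,\dots,x_m$, rooted at $x_1$. Embed $T'$ top-down in the same greedy way, and write $y_j=\phi(x_j)$. Each step has at least $(1/2-\eps)n$ candidates.

When embedding one of $x_2,\dots,x_k$, let $Q$ be the set of colours present at all previously chosen vertices among $y_1,\dots,y_k$. Since $\sum_y|C_y\cap Q|\le2\alpha n|Q|$, we can choose a candidate $y$ with $|C_y\cap Q|\le(1/2-2\eps)|Q|$. Using $2^{k-1}\ge k$, we find that the final set $Q=C_{y_1}\cap\dots\cap C_{y_k}$ satisfies
\begin{equation}\label{Q}
|Q|\le(1/2-2\eps)^{k-1}n\le(1-4\eps)n/k\le d_1-\eta n.
\end{equation}

For $2\le j\le m$, greedily set aside disjoint sets $U_j$ of $2n^{0.97}$ unused neighbours of $y_j$ in $G$, so that all the edges from $y_j$ to $U_j$, over all $j$, have distinct unused colours. Let $W$ be the set of remaining vertices. Call a colour \emph{blocked} if it is used on $T'$, or lies in some $c(y_j,U_j)$, or lies in $c(y_1,V\setminus(W\cup\{y_1\}))$. At most $3\mu n$ colours are blocked, and none of them is in $c(y_1,W)$. Put $t_j=d_j-n^{0.97}$ for $j\ge2$ and $\tau=n^{-0.04}$. As before, an edge of label $j$ joins $v\in W$ to the colour $c(y_jv)$.

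\begin{Lemma}\label{fixed}
There are a set $W'\subset W$ and a fractional matching on $W'$ with the following properties. It avoids the blocked colours and $c(y_1,W\setminus W')$. Every vertex of $W'$ has load $1$, and every colour has load at most $1-\eta\tau/2$. Each label $j\ge2$ has total weight $t_j\pm\tau n$.
\end{Lemma}

\subsection{Proof of Lemma \ref{fixed}}

Sums over $j$ run from $2$ to $m$. For $s\in[0,1]^W$ and $v\in W$ define
\[g_j(v)=\begin{cases}0&\text{if $c(y_jv)$ is blocked},\\ s(u)&\text{if $c(y_jv)=c(y_1u)$ with $u\in W$},\\1&\text{otherwise},\end{cases}\qquad h_j(v)=\max\{g_j(v)-\tau,0\}.\]
Since $y_j$ has degree at least $n/2$ in $G$, the sum $H_j=\sum_vh_j(v)$ lies in $[n/3,n]$. Put $a_j=(t_j/H_j)/\sum_i(t_i/H_i)$. Then $\sum a_j=1$, and $a_j\ge\eta/4$ for $j\le k$. The map $s\mapsto\sum_ja_jh_j$ is continuous from $[0,1]^W$ to itself. By Brouwer's theorem it has a fixed point $s$.

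Let $\ell(u)$ be the sum of the $a_j$ for which $c(y_1u)\in c(y_j,W)$. Summing the fixed point equation over $W$ gives
\[\sum_vs(v)\ge|W|-(3\mu+\tau)n-\sum_u\ell(u)(1-s(u)),\]
that is, $\sum_u(1-\ell(u))(1-s(u))\le(3\mu+\tau)n$. If $c(y_1u)\notin Q$, then $1-\ell(u)\ge\eta/4$. Hence, by \eqref{Q},
\[\sum_u(1-s(u))\le|Q|+13\mu n/\eta\le d_1-\eta n/2.\]
As $|W|-\sum_jt_j=d_1-o(n)$, the number $\lambda=\sum_jt_j/\sum_vs(v)$ is at most $1$. Also $\lambda\ge t_2/n\ge\eta/2$.

At each $v\in W$, give weight $\lambda a_jh_j(v)$ to the edge of label $j\ge2$, and weight $1-\lambda s(v)$ to the edge of label $1$. Every vertex has load $1$. The total weights $\lambda a_jH_j$ of the labels $j\ge2$ are proportional to the $t_j$ and have the same sum, so they equal $t_j$. Blocked colours have load $0$, and colours outside $C_{y_1}$ have load at most $1-\tau$. If $s(u)>\tau$, then $c(y_1u)$ has load at most
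\[1-\lambda s(u)+\lambda(s(u)-\tau)=1-\lambda\tau.\]
If $s(u)\le\tau$, then $c(y_1u)$ receives weight only from $u$. Now restrict to $W'=\{v:s(v)>\tau\}$. This removes weight at most $\tau n$ from the labels $j\ge2$. \qed

\subsection{Proof of Theorem \ref{all}}

Apply Lemma \ref{round} to the fractional matching of Lemma \ref{fixed}. We get a matching that covers all but $n^{0.9}$ vertices of $W'$ and has $t_j\pm2n^{0.96}$ edges of each label $j\ge2$. By Lemma \ref{repair}, with the same fractional matching and $\sigma=\eta\tau/2$, we can cover all of $W'$ by introducing $O(n^{0.94}\log n)$ new edges. Each label $j\ge2$ then occurs between $d_j-2n^{0.97}$ and $d_j$ times. Attach $W'$ according to this matching, and take the missing leaves of $x_j$ from $U_j$. Every vertex $v$ that remains lies in $W\setminus W'$ or in some $U_j$, so the colour $c(y_1v)$ is unused. Attaching these vertices to $y_1$ completes a rainbow copy of $T$. \qed

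\section{Concluding Remarks}\label{S4}

We first give the construction promised in the introduction. Trees made of two stars were used as obstructions in $1$-factorisations in \cite{BPS}, where the reason was a shortage of colours. Here there are many spare colours, and the obstruction comes from long cycles formed by the colours at the two centres.

\begin{proof}[Proof of Theorem \ref{counter}]
Write $n=9q$ and take $V=\mathbb F_3^2\times\mathbb Z_q$. For $a,b\in\mathbb F_3^2$ let
\[g(a,b)=a_1(b_1^2-b_2^2)+a_2b_2^2,\qquad h(a,b)=g(a,b)+g(b,a),\]
and regard $h(a,b)\in\{0,1,2\}$ as an element of $\mathbb Z_q$. If $a\ne b$, give the edge between $(a,x)$ and $(b,y)$ the colour $(a+b,\ x+y+h(a,b))$. If $a=b$, give it the colour $(a,x+y)^*$ from a separate palette. This colouring is proper. A starred colour has at most $q/2$ edges. A colour $(s,\cdot)$ is absent at the $q$ vertices $(a,x)$ with $2a=s$, so it has at most $4q=4n/9$ edges.

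Suppose a rainbow spanning double star has centres $u=(a,x)$ and $u'=(a',x')$, and that the set $A$ of leaves at $u$ has size $3q-1$. For vertices $v,v'$ other than the centres, write $\pi(v)=v'$ if $c(uv)=c(u'v')$. Then $v\in A$ implies $\pi(v)\in A$. So every cycle of the partial injection $\pi$ is contained in $A$ or disjoint from it.

If $a=a'$, then $\pi(b,y)=(b,y+x-x')$ whenever neither vertex is a centre. Let $r$ be the order of $x-x'$, a divisor of $q$. One orbit of this translation contains both centres and $r-2$ other vertices. All other orbits are cycles of $\pi$ of length $r$. Hence $|A|\not\equiv-1\pmod r$, a contradiction.

Now let $d=a-a'\ne0$, and let $L$ be one of the two lines of direction $d$ that do not contain $a$. For $b\in L$ we have
\[\pi(b,y)=(b+d,\ y+x-x'+h(a,b)-h(a',b+d)).\]
So $\pi^3$ adds $3(x-x')+\sum_{l\in L}(h(a,l)-h(a',l))$ to the second coordinate. The function $g$ is linear in its first argument and quadratic in its second, and $\sum_{l\in L}l=0$. Modulo $3$ the amount added is therefore
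\[\sum_{t\in\mathbb F_3}g(d,b+td)=2g(d,d).\]
This is non-zero, since $g(d,d)=d_1$ if $d_2=0$, and $g(d,d)=d_2$ otherwise. Thus the amount added generates $\mathbb Z_q$, and $L\times\mathbb Z_q$ is a single cycle of $\pi$ of length $3q>|A|$. It follows that $A$ avoids both such cycles. Only $3q-2$ vertices other than the centres remain, again a contradiction.
\end{proof}

Let $\alpha^*$ be the supremum of those $\alpha$ for which, when $n$ is large, every proper, globally $\alpha n$-bounded colouring of $K_n$ is $T$-rainbow for all spanning trees $T$. We have shown that $1/8\le\alpha^*\le4/9$, and it would be interesting to find its value. The assumption $\alpha<1/8$ was needed only to find the graph $G$ and to choose centres satisfying \eqref{Q}.

It is also natural to ask exactly which trees can fail when $\alpha<1/2$. By Theorem \ref{main}, boundedly many vertices of such a tree meet all but $\gamma n$ of its edges. Must boundedly many vertices meet all of its edges?

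\medskip\noindent\textbf{Note on Section 2.3.} The two passages before Claim \ref{indep}, from `We may take $y_j$ to be independent of $\rho$' to `makes this convention unnecessary', are not used and should be disregarded. The proof keeps the values of $k$, $a$ and $w_j$ fixed at the start of that section. It needs only that $\rho$ depends on $R$ and $y_1,\dots,y_k$ alone, which is the content of Claim \ref{indep}.

\end{document}
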